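\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1(X,\mathbb{R})}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The range of the twisted Weyl law]{The Range of the Weyl Law for Twisted Laplacians on Typical Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian twisted by a real harmonic 1-form $\omega$ on a typical hyperbolic surface of large genus $g$. First, we prove a Weyl law for the real parts of its eigenvalues, uniform in the energy, with remainder of order $1/\log g+g^{-1/q}\|\omega\|_{L^q}$ for every $q>3$. Next, we construct harmonic forms that move a positive proportion of the eigenvalues off the real axis. For $3<q<\infty$, the law therefore holds uniformly exactly in the range $\|\omega\|_{L^q}=o(g^{1/q})$. In terms of the $L^2$ norm, the remainder is $O(1/\log g)$ for all forms of norm at most $g^{1/3-\epsilon}$, and for all but a small proportion of each ray up to norm $g^{1/2}(\log g)^{-4}$. The exponent $1/2$ cannot be raised.
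\end{abstract}

\keywords{Twisted Laplacian, Weyl law, Harmonic form, Typical hyperbolic surfaces}
\maketitle

\section{Introduction}
Counting closed geodesics by homology class leads, through the Selberg trace formula, to Laplacians twisted by characters of the fundamental group; see Phillips--Sarnak \cite{PS} and Katsuda--Sunada \cite{KS}. Positive characters correspond to the following operators.

\begin{definition}
Let $X$ be a closed oriented hyperbolic surface and $\HH$ its space of real harmonic 1-forms. The Laplacian twisted by $\omega\in\HH$ is
\[
\Delta_\omega f=\Delta f-2\langle\omega,df\rangle+|\omega|^2f,\qquad \Delta\le0 .
\]
\end{definition}

Where $\omega=dH$, this is $e^{H}\Delta e^{-H}$. The spectrum of $-\Delta_\omega$ is discrete but in general not real. Let $N_\omega(b)$ and $N_\omega(b^-)$ count its eigenvalues with $\Re\lambda\le b$ and $\Re\lambda<b$, with algebraic multiplicity. Put $V=\Vol(X)=4\pi(g-1)$ and
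\[
\m(b)=\frac1{4\pi}\int_{1/4}^{\max(b,1/4)}\tanh\Big(\pi\sqrt{\lambda-\tfrac14}\Big)d\lambda,\qquad
R_\omega(X,a,b)=\frac{N_\omega(b)-N_\omega(a^-)}{V}-\big(\m(b)-\m(a)\big).
\]
Throughout, $a\le b$ and $b\ge0$. We ask how small $R_\omega$ is in large genus, and how large $\omega$ may be.

\subsection{Weyl laws on random Weil--Petersson surfaces}
Write $\iota(x)$ for the injectivity radius at $x$, and $\Inj(X)=\min\iota$. Let $\mathcal A_g$ be the set of surfaces of genus $g$ with
\begin{equation}\label{Ag}
\Inj(X)\ge g^{-1/24},\qquad \Vol\{\iota<\tfrac16\log g\}\le g^{-1/3}V .
\end{equation}
This contains the event of the same name in \cite{Go}. Let $\mathcal T_g$ consist of those $X\in\mathcal A_g$ with $\Inj(X)\ge1/\log g$ and Cheeger constant $h(X)\ge1/20$. By Monk \cite{Mo} and Mirzakhani \cite[Theorems 4.2 and 4.8]{Mi}, the Weil--Petersson probability of $\mathcal T_g$ tends to $1$. For typical $X$ and $\omega=0$, Monk \cite{Mo} proved
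\begin{equation}\label{old}
|R_\omega(X,a,b)|\lesssim\sqrt{\frac{b+1}{\log g}}\,\bigg[\log\bigg(2+(b-a)\sqrt{\frac{\log g}{b+1}}\bigg)\bigg]^{1/2}.
\end{equation}
The main theorem of Gong \cite{Go} states \eqref{old} for $\|\omega\|_{L^2}\le c$, on a typical subset of $\mathcal A_g$. A remark there extends the range to $\|\omega\|_{L^2}\le cg^{1/8-\epsilon}$.

\subsection{Main results}
In all statements, $g$ exceeds a universal constant. The first theorem places no restriction on $\omega$.

\begin{theorem}\label{main}
Let $3<q\le\infty$. For every $X\in\mathcal T_g$, every $\omega\in\HH$ and every $[a,b]$,
\[
|R_\omega(X,a,b)|\le C_q\bigg[\sqrt{b+1}\,\Big(\frac1{\log g}+\kappa\Big)+\kappa^2\bigg],\qquad \kappa=g^{-1/q}\|\omega\|_{L^q}.
\]
\end{theorem}

The next theorem improves both the remainder and the range in \cite{Go}.

\begin{theorem}\label{Ltwo}
The estimate
\begin{equation}\label{new}
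|R_\omega(X,a,b)|\le C\,\frac{\sqrt{b+1}}{\log g}
\end{equation}
holds for every $[a,b]$ in each of the following cases:
\begin{enumerate}
\item[(i)] $X\in\mathcal A_g$ and $\|\omega\|_{L^2}\le g^{1/4}$, with $C$ universal;
\item[(ii)] $X\in\mathcal T_g$ and $\|\omega\|_{L^2}\le g^{1/3-\epsilon}$, with $C$ depending only on $\epsilon\in(0,1/3)$.
\end{enumerate}
\end{theorem}

If a small part of each ray is discarded, the exponent rises to $1/2$.

\begin{theorem}\label{generic}
Let $X\in\mathcal T_g$ and $0<\|\omega\|_{L^2}\le\sqrt g\,(\log g)^{-4}$. For each $[a,b]$, the form $t\omega$ satisfies \eqref{new}, with $C$ universal, for all $t\in[0,1]$ outside a set of measure at most
\[
\exp\Big(-\frac{g}{\|\omega\|_{L^2}^2\log^7g}\Big)\le\frac1g .
\]
\end{theorem}

In the opposite direction, the law fails on every typical surface for suitable forms.

\begin{theorem}\label{fail}
There is a universal $c_0>0$ with the following property. For every $X\in\mathcal T_g$ and $\ell\in[g/\log g,\,c_0g]$, there is $\omega\in\HH$ with
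\[
\|\omega\|_{L^q}\le C_q\,\ell^{1/q}\qquad(2\le q<\infty)
\]
such that, for every $t\in[\frac12,1]$, the operator $-\Delta_{t\omega}$ has at least $10^{-4}\ell$ eigenvalues with $0\le\Re\lambda\le\frac14$ and $\Im\lambda\ge4$. In particular $R_{t\omega}(X,0,\frac14)\ge10^{-4}\ell/V$.
\end{theorem}

Thus \eqref{new} fails on half of a ray once $\|\omega\|_{L^2}$ is allowed to be much larger than $\sqrt{g/\log g}$. So the range in Theorem \ref{generic} is optimal up to a power of $\log g$. Theorem \ref{main}, and Theorem \ref{fail} with $\ell$ a small multiple of $g$, give an exact threshold in $L^q$.

\begin{corollary}\label{threshold}
Let $3<q<\infty$, $X_g\in\mathcal T_g$ and $\kappa_g>0$. Then
\[
\sup\big\{|R_\omega(X_g,a,b)|:\ \|\omega\|_{L^q}\le\kappa_g\,g^{1/q}\big\}\longrightarrow0\quad\text{for every }[a,b]
\]
if and only if $\kappa_g\to0$.
\end{corollary}

\begin{remark}
We do not know whether the exceptional set in Theorem \ref{generic} is ever nonempty. The threshold for \emph{all} forms in an $L^2$ ball is therefore located only between $g^{1/3-\epsilon}$ and $g^{1/2}$. We also do not claim that $1/\log g$, or the power of $\kappa$ in Theorem \ref{main}, is optimal.
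\end{remark}

\begin{remark}
The proof of \eqref{old} in \cite{Go} uses the inequality $\|\omega\|_{L^\infty}\le g^{-1/8+\epsilon}\Inj(X)^{-1/2}\|\omega\|_{L^2}$, stated as Theorem 4.1 there. On $\mathcal A_g$ this cannot hold for all $\omega$. Indeed, an orthonormal basis of $\HH$ satisfies $\sum_j|\omega_j|_x^2\ge2g/V>1/(2\pi)$ at some point $x$, so some form of norm one has $|\omega|_x^2\ge1/(4\pi)$. We use no result of \cite{Go}, and Theorem \ref{Ltwo}(i) gives an independent proof of its main theorem. Theorem 2.1 of \cite{Go} asserts the limit law when $\|\omega\|_{L^\infty}$ is merely bounded. We do not decide that assertion, but Corollary \ref{threshold} shows that its analogue for $3<q<\infty$ is false.
\end{remark}

\subsection{Related works}
On a fixed manifold, Weyl laws for real parts go back to Markus--Matsaev \cite{MM} and Sj\"ostrand \cite{Sj}. From them, as in \cite{Go}, we take the idea of opening a gap by a finite-rank perturbation and then studying a determinant. Their perturbation is small in operator norm compared with the gap. Ours is small only in a Schatten norm, so the resolvent need not exist along the contour. We obtain the missing lower bound on the determinant by an argument in the spirit of Matsaev's theorem on functions in a half-plane \cite{Le}. Hansmann \cite{Ha} has related bounds for Schatten perturbations.

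For $\omega=0$, the remainder $1/\log g$ comes from a routine Fourier Tauberian argument. Kim--Tao \cite{KT} obtained a power saving for the untwisted Laplacian on random covers and announced work on the Weil--Petersson model. Our comparison of $N_\omega$ with $N_0$ (Theorem \ref{compare}) holds on every surface and at every scale, so it can be combined with such estimates.

Anantharaman \cite{An} and Gong--Jin \cite{GJ} proved sublinear lower bounds for the number of eigenvalues away from the real axis at high energy on a fixed surface. As in \cite{GJ}, our non-real eigenvalues come from closed geodesics along which $\omega$ is large. The mechanism resembles that of the Hatano--Nelson ring \cite{HN}. Here we need a number of eigenvalues proportional to the area, and we use determinants instead of the trace formula.

\subsection*{Organization of the paper}
Section \ref{sec2} passes to a first-order operator and estimates its local spectral measure. Section \ref{sec3} compares $N_\omega$ with $N_0$. Section \ref{sec4} constructs forms with many non-real eigenvalues. Section \ref{sec5} deduces the main theorems.

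\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ universal, and mark any dependence of $C$ by subscripts. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_p$ the Schatten norm. We write $\det_n$ for the regularized determinant \cite[Chapter 9]{Si}. If $B$ is a disc, $4B$ is the concentric disc with four times its radius.

\section{The local spectral distribution}\label{sec2}
We begin with the untwisted law. Put $\varepsilon(X)^2=V^{-1}\int_X\iota^{-2}$. By \eqref{Ag}, $\varepsilon(X)\lesssim1/\log g$ on $\mathcal A_g$.

\begin{theorem}\label{untwisted}
For every closed hyperbolic surface and every $\rho\ge1/4$,
\[
|N_0(\rho^2)-V\m(\rho^2)|\lesssim V\varepsilon(X)\big(\rho+\varepsilon(X)\big).
\]
\end{theorem}

\subsection{A first-order operator}
Let $D=d+\delta$ act on forms of all degrees. For a bounded real 1-form $\alpha$, set
\[
c(\alpha)=\alpha\wedge{}-i_\alpha,\qquad D_\alpha=D-c(\alpha),
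\]
where $i_\alpha$ is contraction. Then $c(\alpha)$ is skew-adjoint, $c(\alpha)^*c(\alpha)=|\alpha|^2$, and $[D,f]=c(df)$.

\begin{lemma}\label{square}
Let $\alpha$ be a bounded closed real 1-form on $X$, with harmonic part $\omega$. The algebraic multiplicity of $\zeta\ne0$ for $D_\alpha$ is twice that of $\zeta^2$ for $-\Delta_\omega$. Moreover, for $b\ge0$, the operator $D_\alpha$ has $4N_\omega(b)+2g-2$ eigenvalues with $\Re\zeta^2\le b$.
\end{lemma}

\begin{proof}
We have $\alpha=\omega+df$ with $f$ Lipschitz, so $D_\alpha=e^fD_\omega e^{-f}$. Locally $\omega=dH$ and $D_\omega^2=e^HD^2e^{-H}$. Hence $D_\omega^2$ acts on even forms as two copies of $-\Delta_\omega$.

For $\lambda\ne0$, the operator $D_\omega$ is an isomorphism between the even and odd parts of the generalized $\lambda$-eigenspace of $D_\omega^2$. The parity operator anticommutes with $D_\omega$, so this space splits equally between $\pm\sqrt\lambda$. For $\lambda=0$, the dimension of the even part minus that of the odd part is the index $2-2g$.
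\end{proof}

\subsection{Pointwise estimates}
On a complete hyperbolic surface, define a positive measure $e_x$ on $\R$ by $\int\phi\,de_x=\tr\phi(D)(x,x)$. On the hyperbolic plane it equals
\[
e=\frac1{2\pi}\delta_0+\frac{|\mu|}{\pi}\tanh\Big(\pi\sqrt{\mu^2-\tfrac14}\Big)\mathbf 1_{|\mu|\ge1/2}\,d\mu .
\]
The atom comes from the $L^2$ harmonic 1-forms, and $e([-\rho,\rho])=\frac1{2\pi}+4\m(\rho^2)$.

\begin{lemma}\label{local}
Let $2<p\le4$, $y=|\Im\zeta|>0$ and $\rho\ge1/4$. Then
\begin{gather}
\int\frac{de_x(\mu)}{|\mu-\zeta|^p}\lesssim\frac1{p-2}\Big(1+\frac1{y\iota(x)}\Big)^p\big(|\zeta|y^{1-p}+|\zeta|^{-p}\big),\label{loc1}\\
|e_x([-\rho,\rho])-e([-\rho,\rho])|\lesssim\iota(x)^{-1}\big(\rho+\iota(x)^{-1}\big).\label{loc2}
\end{gather}
\end{lemma}

\begin{proof}
Fix a Schwartz function $\psi\ge0$ of integral one whose Fourier transform is supported in $[-1,1]$. Put $\psi_y=y^{-1}\psi(\cdot/y)$ and $\sigma=1/\iota(x)$. By finite propagation speed, $e_x$ and $e$ give the same integral to every translate of $\psi_y$ when $y\ge\sigma$.

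Let $f(\mu)=|\mu-\zeta|^{-p}$. We have $f\lesssim f*\psi_y\lesssim f$. So for $y\ge\sigma$,
\[
\int f\,de_x\lesssim\int f\,de\lesssim|\zeta|^{-p}+|\Re\zeta|\,y^{1-p}+\frac{y^{2-p}}{p-2}.
\]
For $y<\sigma$, apply this at $\zeta'=\Re\zeta+i\sigma$. Use $|\mu-\zeta|\ge(y/\sigma)|\mu-\zeta'|$, $|\zeta'|\ge|\zeta|$ and $|\zeta'|\sigma^{1-p}\le|\zeta|y^{1-p}$. This proves \eqref{loc1}.

Next, $\mathbf 1_{[-\rho,\rho]}*\psi_\sigma$ has the same integral for $e_x$ and $e$. It differs from $\mathbf 1_{[-\rho,\rho]}$ by at most $C\sigma^4\sum_\pm|\mu\mp\rho-i\sigma|^{-4}$. By \eqref{loc1}, this error integrates against either measure to $O(\sigma(\rho+\sigma)+\min(1,\sigma/\rho)^4)$. Since $\rho\ge1/4$, we get \eqref{loc2}.
\end{proof}

Integrating \eqref{loc2} over $X$ and using Lemma \ref{square} proves Theorem \ref{untwisted}. We record two more consequences. For harmonic $\omega$ we have $|\omega|_x^2\le e_x([-1,1])\|\omega\|_{L^2}^2$, so
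\begin{equation}\label{sup}
\|\omega\|_{L^\infty}\lesssim\big(1+\Inj(X)^{-1}\big)\|\omega\|_{L^2}.
\end{equation}
The Lieb--Thirring trace inequality says that $\|AB\|_p^p\le\tr(A^{p/2}B^pA^{p/2})$ for $A,B\ge0$ and $p\ge2$. With $A=|\alpha|$ and $B=|D-\zeta|^{-1}$, it turns \eqref{loc1} into
\begin{equation}\label{schatten}
\|c(\alpha)(D-\zeta)^{-1}\|_p^p\lesssim\frac{|\zeta|y^{1-p}+|\zeta|^{-p}}{p-2}\int|\alpha|^p\Big(1+\frac1{y\iota}\Big)^p .
\end{equation}

\section{Comparison of the counting functions}\label{sec3}
Fix $\rho\ge1/3$ and $0<\eta\le\rho/100$. Let $n_\eta$ be the number of eigenvalues $\mu$ of $D$ with $||\mu|-\rho|<10\eta$. Set
\[
M_p=\int_X|\omega|^p\Big(1+\frac1{\eta\iota}\Big)^p,\qquad
E_\omega(\rho)=\max\big\{|N_\omega(\rho^2)-N_0(\rho^2)|,\ |N_\omega((\rho^2)^-)-N_0(\rho^2)|\big\}.
\]
Theorem \ref{untwisted} gives
\begin{equation}\label{window}
n_\eta\lesssim V\rho\eta\qquad\text{if }X\in\mathcal A_g\text{ and }\eta\ge1/\log g .
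\end{equation}
This section proves the following two theorems.

\begin{theorem}\label{compare}
Let $3<p\le4$. For every closed hyperbolic surface $X$ and every $\omega\in\HH$,
\[
E_\omega(\rho)\lesssim_p n_\eta+\rho\,\eta^{1-p}M_p .
\]
\end{theorem}

\begin{theorem}\label{comparegeneric}
Let $X$ and $\omega$ be as in Theorem \ref{generic}, and put $\Lambda=2g/(\|\omega\|_{L^2}^2\log^7g)$. Then $E_{t\omega}(\rho)\lesssim\rho g/\log g$ for all $t\in[0,1]$ outside a set of measure $O(e^{-\Lambda}\log g)$.
\end{theorem}

\subsection{Opening a gap}
For now let $2<p\le4$ and $n=\lceil p\rceil$. We change the $n_\eta$ eigenvalues above and keep the eigenvectors. Those with $|\mu|\le\rho$ are moved to $\pm(\rho-10\eta)$ and the others to $\pm(\rho+10\eta)$, preserving signs. Call the resulting self-adjoint operator $D'$. It has $4N_0(\rho^2)+2g-2$ eigenvalues in $(-\rho,\rho)$. Define
\[
K(\zeta)=(D_\omega-D')(D'-\zeta)^{-1},\qquad F(\zeta)={\det}_n(1+K(\zeta)).
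\]

We use two standard properties of $\det_n$. First, Weyl's inequality between eigenvalues and singular values gives
\begin{equation}\label{det}
\log|{\det}_n(1+K)|\lesssim\|K\|_p^p,\qquad\text{and}\qquad|\log{\det}_n(1+K)|\lesssim\|K\|_p^p\quad\text{if }\|K\|\le\tfrac12 .
\end{equation}
Second, the winding number of $F$ along a simple contour that avoids both spectra is the number of enclosed eigenvalues of $D_\omega$ minus that of $D'$. Indeed, with $G=(D'-\zeta)^{-1}$,
\[
\frac{F'}{F}=-\tr\Big[(D_\omega-\zeta)^{-1}-\sum_{j=0}^{n-1}G(-K)^j\Big].
\]
By cyclicity, the contour integrals of the terms with $j\ge1$ have trace zero.

Suppose that $|\Im\zeta|\ge\eta/2$ or $|\zeta\mp\rho|\le8\eta$. Put
\[
d=\eta+|\Im\zeta|,\qquad r=d+\big||\Re\zeta|-\rho\big|,\qquad\tilde\zeta=\Re\zeta+id .
\]
Then $\|G\|\lesssim1/d$ and $\|(D-\tilde\zeta)G\|\lesssim1$. Also $|\tilde\zeta|\le\rho+r$. Considering the cases $|\Re\zeta|\ge1/6$ and $|\Re\zeta|<1/6$ separately gives $|\tilde\zeta|^{-p}\le6rd^{-p}$. The operator $D-D'$ has rank at most $n_\eta$ and norm at most $10\eta$. Hence \eqref{schatten} gives
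\begin{equation}\label{upper}
\|K(\zeta)\|_p^p\lesssim\frac{M_p}{p-2}\Big(\frac{\rho+r}{d^{p-1}}+\frac r{d^p}\Big)+n_\eta\frac{\eta^p}{d^p}.
\end{equation}
We also have the trivial bound
\begin{equation}\label{trivial}
\|K(\zeta)\|\le(\|\omega\|_{L^\infty}+10\eta)/|\Im\zeta| .
\end{equation}

\subsection{The determinant along the contour}
Let $y_k=(17/16)^k\eta$ for $k\ge0$. The \emph{discs of level $k$} are the four discs of radius $y_k/8$ centred at $\pm\sqrt{\rho^2+y_k^2}\pm iy_k$. Together with the two discs $B(\pm\rho,2\eta)$, they cover the hyperbola $\Re\zeta^2=\rho^2$. Put
\[
P_k=\frac{M_p}{p-2}\,(\rho+y_k)\,y_k^{1-p},\qquad Q_k=n_\eta(\eta/y_k)^p .
\]
By \eqref{det} and \eqref{upper}, if $B$ has level $k$ then
\begin{equation}\label{upperdisc}
\log|F|\lesssim\|K\|_p^p\lesssim P_k+Q_k\qquad\text{on }4B .
\end{equation}
The same bound with $k=0$ holds for $B=B(\pm\rho,2\eta)$.

\begin{lemma}\label{count}
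Suppose that $U_k\ge P_k+Q_k$, and that every disc of level $k$ contains a point where $\log|F|\ge-U_k$. Then $E_\omega(\rho)\lesssim\sum_kU_k$.
\end{lemma}

\begin{proof}
Let $B$ be a disc of level $k$. By Jensen's formula, $F$ has $O(U_k)$ zeros in $3B$. Divide them out and apply the Borel--Carath\'eodory inequality to the logarithm of the quotient. This shows that $\arg F$ changes by $O(U_k)$ along any convex arc in $B$ that avoids the zeros. The same holds for $B(\pm\rho,2\eta)$ with $k=0$, since these discs contain discs of level $0$.

Take the hyperbola $\Re\zeta^2=b'$, with $b'$ slightly above or slightly below $\rho^2$. It avoids both spectra and is covered by the same discs. Close it with horizontal segments at $\Im\zeta=\pm Y$. By \eqref{det}, \eqref{upper} and \eqref{trivial}, these segments contribute $o(1)$ as $Y\to\infty$. The winding number is therefore $O(\sum U_k)$, and Lemma \ref{square} finishes the proof.
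\end{proof}

\subsection{Proof of Theorem \ref{compare}}
Since $p>3$, we can choose $\vartheta<1$ with $\vartheta(p-1)>2$. Let $\zeta_k$ be the centre of a disc of level $k$ in the upper half-plane; the lower half-plane is treated in the same way. For $\Re\xi\ge0$ define
\[
\Psi(\xi)=\Re\zeta_k+iy_k\big(\xi+(1+\xi)^\vartheta\big),\qquad f(\xi)=\log|F(\Psi(\xi))| .
\]
Then $\Psi(0)=\zeta_k$ and $|\Psi'|\le2y_k$. Moreover
\[
\Re(1+\xi)^\vartheta\ge\max\{1,\ \cos(\vartheta\pi/2)\,|1+\xi|^\vartheta\}.
\]
So at $\zeta=\Psi(\xi)$ we have $\Im\zeta\ge\eta$, $d\gtrsim_py_k|1+\xi|^\vartheta$ and $r\lesssim y_k|1+\xi|$. Now \eqref{upper} gives
\begin{equation}\label{decay}
f(\xi)\lesssim\|K(\Psi(\xi))\|_p^p\lesssim_p(P_k+Q_k)\,|1+\xi|^{1-\vartheta(p-1)} .
\end{equation}
The exponent is less than $-1$. Hence $\int f^+(i\tau)\,d\tau\lesssim_pP_k+Q_k$. For large real $\xi$, \eqref{trivial} and the second bound in \eqref{det} apply, so $\xi f(\xi)\to0$.

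The function $f$ is subharmonic and bounded above on the closed right half-plane. Thus for $\xi>0$,
\[
\xi f(\xi)\le\frac1\pi\int_\R\frac{\xi^2}{\xi^2+\tau^2}\,f(i\tau)\,d\tau .
\]
Letting $\xi\to\infty$, monotone convergence gives
\[
\int f^-(i\tau)\,d\tau\le\int f^+(i\tau)\,d\tau\lesssim_pP_k+Q_k .
\]
So $f(i\tau)\ge-C_p(P_k+Q_k)$ for some $|\tau|\le1/20$, and the point $\Psi(i\tau)$ lies in our disc. Finally $\sum P_k\lesssim\rho\eta^{1-p}M_p$ and $\sum Q_k\lesssim n_\eta$. Lemma \ref{count} completes the proof. \qed

\subsection{Proof of Theorem \ref{comparegeneric}}
Take $\eta=1/\log g$ and $p=2+1/\log g$, so that $n=3$. By \eqref{sup}, $\|\omega\|_{L^\infty}\lesssim g$. Since $\iota\ge1/\log g$, we get $M_p\lesssim\|\omega\|_{L^2}^2\log^4g$. Summing geometric series and using \eqref{window},
\begin{equation}\label{sums}
\sum_kP_k\lesssim\rho\,\|\omega\|_{L^2}^2\log^6g,\qquad\sum_kQ_k\lesssim\frac{\rho g}{\log g}.
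\end{equation}
Define $K(\zeta,t)$ and $F(\zeta,t)$ by replacing $c(\omega)$ with $tc(\omega)$, for $t\in\mathbb C$. The bound \eqref{upperdisc} remains valid for $|t|\le8$.

Fix the centre $\zeta_k$ of a disc of level $k$. We have
\[
1+K(\zeta_k,t)=\big(1-tc(\omega)(D-\zeta_k)^{-1}\big)\,(D-\zeta_k)(D'-\zeta_k)^{-1}.
\]
The factor $(D-\zeta_k)(D'-\zeta_k)^{-1}$ is invertible and differs from the identity by an operator of finite rank. So the zeros of the entire function $F(\zeta_k,\cdot)$ are the reciprocals of the nonzero eigenvalues of $c(\omega)(D-\zeta_k)^{-1}$, with multiplicity. Let $t_1,\dots,t_m$ be the zeros in $|t|\le4$. Weyl's inequality and \eqref{schatten} give $m\lesssim P_k$.

The operator $K(\zeta_k,0)$ has at most $n_\eta$ nonzero eigenvalues $\nu$. They satisfy $|\nu|\le10\eta/y_k$ and $|1+\nu|\ge1/11$. Hence $\log|F(\zeta_k,0)|\ge-CQ_k$. Now write
\[
\log|F(\zeta_k,t)|=\sum_{j=1}^m\log|t-t_j|+H(t).
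\]
The function $H$ is harmonic in $|t|<4$. The maximum principle on $|t|\le8$ gives $H\lesssim P_k+Q_k$, and we have $H(0)\ge-C(P_k+Q_k)$. By Harnack's inequality, $H\ge-C(P_k+Q_k)$ on $|t|\le1$.

By P\'olya's inequality for monic polynomials, the real $t$ with $\prod_j|t-t_j|<e^{-\Lambda m}$ form a set of measure at most $4e^{-\Lambda}$. Since $\Lambda\ge1$, every other $t\in[0,1]$ satisfies
\[
\log|F(\zeta_k,t)|\ge-C(\Lambda P_k+Q_k).
\]
If $y_k\ge2(\|\omega\|_{L^\infty}+10\eta)$, this bound holds for all $t\in[0,1]$, by \eqref{det} and \eqref{trivial}. So only $O(\log g)$ discs contribute exceptional sets. For the remaining $t$, Lemma \ref{count} and \eqref{sums} give $E_{t\omega}(\rho)\lesssim\rho g/\log g$. \qed

\section{Forms with many non-real eigenvalues on typical surfaces}\label{sec4}
By Lemma \ref{square}, we are free to work with closed forms that are not harmonic.

\begin{theorem}\label{closed}
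There is a universal $c_0>0$ with the following property. For every $X\in\mathcal T_g$ and $\ell\in[g/\log g,c_0g]$, there is a closed real 1-form $\alpha$ with $\|\alpha\|_{L^\infty}\le2$ and $\|\alpha\|_{L^2}^2\lesssim\ell$ such that, for every $T\in[2,4]$, the operator $D_{T\alpha}$ has at least $\ell/2000$ eigenvalues with
\[
\Im\zeta>0,\qquad0\le\Re\zeta^2\le\tfrac14,\qquad\Im\zeta^2\ge4 .
\]
\end{theorem}

The form $\alpha$ will run along a long family of geodesics with wide collars and be small elsewhere. We then compare $X$ with the corresponding hyperbolic cylinders.

\subsection{Long multi-geodesics with wide collars}
\begin{lemma}\label{curves}
For every large $w$ there are $c_w>0$ and $g_w$ such that the following holds for $g>g_w$, $X\in\mathcal A_g$ and $\ell\in[g/\log g,c_wg]$. There is a family of disjoint simple closed geodesics on $X$, each of length at least $w$ and of total length in $[\ell,2\ell]$, whose collars of half-width $w$ are embedded and disjoint.
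\end{lemma}

\begin{proof}
Let $R$ be large in terms of $w$, and $g$ large in terms of $R$. Put $A=2\pi(\cosh R-\cosh(R-1))$. Choose $n=\lceil10V/A\rceil$ independent uniform points of $X$, and note that $nA/V\le11$. Join two of them by a minimizing geodesic if both have $\iota\ge10R$ and their distance lies in $[R-1,R]$. By \eqref{Ag}, the expected number of edges is at least $4n$.

Call an edge \emph{bad} if it makes an angle less than $1/100$ with another edge at a common endpoint, or if it comes within $3w$ of an edge with which it has no common endpoint. Condition on the endpoints of an edge. The first event has probability at most $22/(100\pi)<0.08$.

For the second event, let $U$ be the $(3w+1)$-neighbourhood of the given edge. Its area is $O(Re^{3w})$. An edge within $3w$ of the given one spends at least unit time in $U$. By invariance of the Liouville measure, a given pair of other points spans such an edge with probability at most $(A/V)\,R\,\Vol(U)/V$. The second event therefore has probability $O(R^2e^{3w}/A)$, which is less than $0.02$ for large $R$.

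Some configuration thus has at least $3n$ edges that are not bad. They form a graph with degrees less than $700$. A graph with at most $n$ vertices and at least $2n$ edges has a subgraph of minimum degree at least $3$, and hence a cycle with $O(\log n)$ edges. Repeatedly select such a cycle and delete its vertices. When fewer than $2n$ edges remain, we have vertex-disjoint cycles with at least $n/700$ vertices in total.

Each cycle lifts to broken geodesics in the hyperbolic plane, with sides of length at least $R-1$ and angles at least $1/100$. For large $R$, such a broken line is at Hausdorff distance at most a universal $C_0$ from a geodesic, and vertices $m$ steps apart are at distance at least $mR/2$. So a cycle with $m$ edges is homotopic to a closed geodesic of length in $[mR/2,mR]$.

Suppose two lifted edges are within $3w$ of each other. Their projections are not bad, so they have a common endpoint. Both lifts lie in a ball of radius $3R$ that projects injectively, so the lifts also have a common endpoint. Hence they belong to the same broken line. Distinct broken lines are therefore more than $3w$ apart. If $w\ge2C_0$, the corresponding geodesics are more than $2w$ apart. This gives simplicity and the collars.

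The total length is at least $nR/1400\ge c_wg$, and each component has length $O(R\log g)$. A suitable subfamily has total length in $[\ell,2\ell]$.
\end{proof}

\subsection{Construction of the closed form}
The next lemma is a continuous max-flow min-cut statement (compare Strang \cite{St}), with an additional $L^2$ bound.

\begin{lemma}\label{flow}
Let $f$ be a smooth real function of mean zero on $X$, supported in a set of area $S$. There is a real 1-form $\beta$ with $d\beta=f\,d\Vol$ in the sense of distributions, and
\[
\|\beta\|_{L^\infty}\le\frac{\|f\|_{L^\infty}}{h(X)},\qquad\|\beta\|_{L^2}\le\sqrt{2S}\,\frac{\|f\|_{L^\infty}}{h(X)}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be real-analytic and nonconstant. Subtract a constant so that its median is zero, and put $A(\tau)=\Vol\{|\phi|>\tau\}$. For almost every $\tau>0$, the set $\{|\phi|=\tau\}$ has length at least $h(X)A(\tau)$. By the coarea formula,
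\[
\Big|\int f\phi\Big|\le\|f\|_{L^\infty}\int_0^\infty\min(S,A(\tau))\,d\tau\le\frac{\|f\|_{L^\infty}}{h(X)}\int_X\theta\,|d\phi|,\qquad\theta=\min\Big(1,\frac S{A(|\phi|)}\Big).
\]
The function $A(|\phi|)$ is uniformly distributed on $[0,V]$, so $\|\theta\|_{L^2}^2\le2S$. Consequently
\[
\Big|\int f\phi\Big|\le\frac{\|f\|_{L^\infty}}{h(X)}\inf_{d\phi=\xi_1+\xi_2}\big(\|\xi_1\|_{L^1}+\sqrt{2S}\,\|\xi_2\|_{L^2}\big).
\]
By the Hahn--Banach theorem, there is a form $\beta'$ obeying the two required bounds such that $\int\langle\beta',d\phi\rangle=\int f\phi$. Analytic functions are dense in $C^1$, so $\delta\beta'=f$. Take $\beta=\pm\star\beta'$.
\end{proof}

Now let $X\in\mathcal T_g$, and take the collars of Lemma \ref{curves}. In Fermi coordinates their metric is $du^2+\cosh^2u\,d\sigma^2$, with $|u|<w$. Let $\psi(u)\in[0,1]$ be smooth, supported in $|u|<w$, equal to $1$ for $|u|\le w-1$, and such that $|\psi'|\le2$. Then $d(\psi\,d\sigma)$ has pointwise norm $O(e^{-w})$ and is supported in a set of area $O(e^w\ell)$. Lemma \ref{flow} gives a closed form
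\begin{equation}\label{alpha}
\alpha=\psi\,d\sigma+\beta,\qquad\|\beta\|_{L^\infty}\lesssim e^{-w},\qquad\|\beta\|_{L^2}^2\lesssim e^{-w}\ell .
\end{equation}
Since $|d\sigma|=1/\cosh u$, we have $\|\alpha\|_{L^2}^2\lesssim\ell$, and $\|\alpha\|_{L^\infty}\le2$ for large $w$.

\subsection{The model on cylinders}
Let $\mathcal C$ be the disjoint union of the complete hyperbolic cylinders that extend the collars. Let $\ell_i$ be their core lengths. On the mode $e^{ik\sigma}$, where $k\in\frac{2\pi}{\ell_i}\mathbb Z$, the operator $-\Delta_{Td\sigma}$ acts as
\[
L_\nu=-\partial_u^2-\tanh u\,\partial_u+\frac{\nu^2}{\cosh^2u},\qquad\nu=k+iT,
\]
on $L^2(\R,\cosh u\,du)$.

Let $\Re s>1/2$. The solution of $L_\nu\phi=s(1-s)\phi$ that is square-integrable at $+\infty$ is
\[
(\cosh u)^{-s}\,{}_2F_1\big(s+i\nu,\,s-i\nu;\,s+\tfrac12;\,\tfrac{1-\tanh u}2\big).
\]
By the connection formula, it is square-integrable at $-\infty$ exactly when $s+i\nu$ or $s-i\nu$ is a nonpositive integer. So all non-real eigenvalues lie in the null set
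\[
\Sigma_T=\{s(1-s):\ \Re s\in\{T,T-1,T-2,\dots\}\}.
\]
The choice $s=T-ik$ gives the eigenvalue
\[
\lambda_T(k)=k^2-T(T-1)+i(2T-1)k .
\]
Put $k_T=\sqrt{T(T-1)+1/8}$ and
\[
\mathbb D_T=\{\zeta:\ \Im\zeta>0,\ |\zeta^2-\lambda_T(k_T)|<\tfrac18\}.
\]
For $T\in[2,4]$, every $\zeta\in\mathbb D_T$ satisfies $0<\Re\zeta^2<\frac14$, $\Im\zeta^2>4$ and $\Im\zeta>1$.

\begin{lemma}\label{model}
Fix $T_0\in[2,4]$ and $\zeta\in\mathbb D_{T_0}$ with $\zeta^2\notin\Sigma_{T_0}$. For $T\in[2,4]$ near $T_0$, the operator $D_{Td\sigma}-\zeta$ on $\mathcal C$ has an inverse that is bounded independently of $T$ and of the lengths $\ell_i$.
\end{lemma}

\begin{proof}
Put $z=\zeta^2$. We first bound $(-\Delta_{Td\sigma}-z)^{-1}\colon H^{-1}\to H^1$, mode by mode. For $|k|\ge20$,
\[
\Re(e^{i\pi/4}\nu^2)\ge k^2/4,\qquad\Re(-e^{i\pi/4}z)\ge2 .
\]
So the form of $e^{i\pi/4}(L_\nu-z)$ is uniformly coercive for the $H^1$ norm of that mode. For real $|k|\le20$, the operator $L_\nu-z\colon H^1\to H^{-1}$ is a compact perturbation of the invertible operator $L_0-z$. It is injective for $T=T_0$ and depends continuously on $(k,T)$. Compactness gives a uniform bound on its inverse.

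Now write $\tilde D=D_{Td\sigma}$, and split forms into even and odd parts. The equation $(\tilde D-\zeta)(\phi_0,\phi_1)=(f_0,f_1)$ is equivalent to
\[
(\tilde D^2-z)\phi_0=\zeta f_0+\tilde Df_1,\qquad\phi_1=\zeta^{-1}(\tilde D\phi_0-f_1).
\]
On even forms, $\tilde D^2$ is two copies of $-\Delta_{Td\sigma}$. Since $\tilde D$ is bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}
We claim that the form \eqref{alpha} works for some fixed $w$ and all large $g$; then we take $c_0=c_w$. If not, there is a sequence of counterexamples with $w\to\infty$, $g\to\infty$ and $T\to T_0$. All limits below are along this sequence.

Let $G_X$ and $G_{\mathcal C}$ denote $(D-\zeta)^{-1}$ on $X$ and on $\mathcal C$. Define
\[
K_X=-Tc(\alpha)G_X,\qquad K_{\mathcal C}=-Tc(d\sigma)G_{\mathcal C},\qquad v_\bullet(\zeta)=\ell^{-1}\log|{\det}_4(1+K_\bullet)| .
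\]
On $\mathcal C$ we have $\iota\ge1$. On $X$, \eqref{Ag} gives $\int_{\iota<1}\iota^{-4}\lesssim g^{5/6}\le\ell$. So by \eqref{schatten}, locally uniformly in $\Im\zeta>1$, any bounded 1-form $\xi$ satisfies
\begin{equation}\label{four}
\|c(\xi)G_{\mathcal C}\|_4^4\lesssim_\zeta\|\xi\|_{L^4}^4,\qquad\|c(\xi)G_X\|_4^4\lesssim_\zeta\|\xi\|_{L^4}^4+\ell\,\|\xi\|_{L^\infty}^4 .
\end{equation}
Thus $v_X$ and $v_{\mathcal C}$ are subharmonic and locally uniformly bounded above in $\Im\zeta>1$. By \eqref{det}, they are bounded below at $\zeta=20i$. After passing to a subsequence, both converge in $L^1_{\rm loc}$ and almost everywhere \cite[Theorem 4.1.9]{Ho}.

We show that the limits agree on $\mathbb D_{T_0}$. Fix $\zeta\in\mathbb D_{T_0}$ with $\zeta^2\notin\Sigma_{T_0}$. Call a sequence of operators $K$ \emph{regular} if $\|K\|+\|(1+K)^{-1}\|=O(1)$ and $\|K\|_4^4=O(\ell)$. Call $K$ and $K'$ \emph{close} if $\|K-K'\|\to0$ and $\|K-K'\|_4^4=o(\ell)$. Along the segment $K_\tau$ joining them,
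\[
\partial_\tau\log{\det}_4(1+K_\tau)=-\tr\big(K_\tau^3(1+K_\tau)^{-1}\partial_\tau K_\tau\big).
\]
By H\"older's inequality, a sequence close to a regular one is eventually regular, and the two values of $\log|\det_4|$ differ by $o(\ell)$.

By Lemma \ref{model} and \eqref{four}, $K_{\mathcal C}$ is regular. Let $J$ be the indicator function of $\{|u|\le w/2\}$. We pass from $K_{\mathcal C}$ to $K_X$ in five steps.
\begin{enumerate}
\item By \eqref{four}, $JK_{\mathcal C}$ is close to $K_{\mathcal C}$.
\item The operator $1+JK_{\mathcal C}$ is block triangular. So $JK_{\mathcal C}J$ is regular and has the same determinant.
\item Choose $\chi(u)$ supported in $|u|<w$, equal to $1$ on $|u|\le w/2$, with $|d\chi|\lesssim1/w$. Identify the collars in $X$ and $\mathcal C$. From $[D,\chi]=c(d\chi)$ we get
\[
\chi G_X=G_{\mathcal C}\chi+G_{\mathcal C}\,c(d\chi)\,G_X .
\]
Put $K'=-Tc(J\,d\sigma)G_X$. Then $K'J-JK_{\mathcal C}J=JK_{\mathcal C}\,c(d\chi)\,G_XJ$, so $K'J$ is close to $JK_{\mathcal C}J$.
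\item By block triangularity and \eqref{four}, $K'$ is regular and has the same determinant as $K'J$.
\item By \eqref{alpha}, the form $\alpha-J\,d\sigma$ has supremum norm $o(1)$ and $L^4$ norm $o(\ell^{1/4})$. By \eqref{four}, $K_X$ is close to $K'$.
\end{enumerate}
Hence $v_X(\zeta)-v_{\mathcal C}(\zeta)\to0$, and the limits agree almost everywhere on $\mathbb D_{T_0}$.

Taking Laplacians, we see that the zero-counting measures of the two determinants, divided by $\ell$, have the same weak limit on $\mathbb D_{T_0}$. On the $i$-th cylinder, at least $\ell_i/1000$ modes satisfy $|k-k_T|\le1/200$, because $\ell_i\ge w\to\infty$. For these modes $|\lambda_T(k)-\lambda_T(k_T)|\le1/16$. If $\phi$ is the corresponding eigenfunction and $\zeta^2=\lambda_T(k)$, then $\zeta\phi+D_{Td\sigma}\phi$ is an eigenvector of $D_{Td\sigma}$. So each of these modes gives a zero of $\det_4(1+K_{\mathcal C})$ in a fixed compact subset of $\mathbb D_{T_0}$.

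The limit measure therefore has mass at least $1/1000$. Eventually $\det_4(1+K_X)$ has at least $\ell/2000$ zeros in $\mathbb D_{T_0}$. These are eigenvalues of $D_{T\alpha}$, counted with algebraic multiplicity, which is a contradiction. \qed

\section{Proof of the main theorems}\label{sec5}
\subsection{Proof of Theorems \ref{main} and \ref{Ltwo}}
Let $X\in\mathcal A_g$, $3<p\le4$ and $\eta\ge1/\log g$, and suppose that $M_p\le AV\eta^p$. We claim that
\begin{equation}\label{master}
|R_\omega(X,a,b)|\lesssim_{p,A}\eta\big(\sqrt{b+1}+\eta\big).
\end{equation}
Put $\rho_0=\max(1/3,100\eta)$. For $\rho\ge\rho_0$, Theorems \ref{untwisted} and \ref{compare} and the bound \eqref{window} show that $N_\omega(\rho^2)$ and $N_\omega((\rho^2)^-)$ both equal $V\m(\rho^2)+O_{p,A}(V\rho\eta)$. Below $\rho_0^2$ we use monotonicity, together with $\m(\rho_0^2)\lesssim\eta^2$. Applying this at both endpoints proves \eqref{master}.

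For Theorem \ref{main}, take $p=\min(4,(3+q)/2)<q$ and $\eta=\kappa+1/\log g$. On the set $\{\iota\ge\frac16\log g\}$, the weight $1+1/(\eta\iota)$ is at most $7$. On the complement it is at most $1+\log^2g$. H\"older's inequality and \eqref{Ag} give
\[
M_p\lesssim V\kappa^p\big(1+(\log g)^{2p}g^{-(1-p/q)/3}\big)\lesssim_qV\eta^p .
\]
So \eqref{master} applies and proves the theorem.

For Theorem \ref{Ltwo}(i), take $p=31/10$ and $\eta=1/\log g$. By \eqref{sup} and \eqref{Ag},
\[
M_p\lesssim\|\omega\|_{L^2}^p\,g^{(p-2)/24}\,(g^{1/24}\log g)^p\le g^{19/20}\log^4g\lesssim V\eta^p ,
\]
and \eqref{master} applies again.

For (ii), take $1/q=1/3-\epsilon/2$. By \eqref{sup}, $\|\omega\|_{L^q}\lesssim\|\omega\|_{L^2}\log g$. Hence $\kappa\lesssim g^{-\epsilon/2}\log g$, and Theorem \ref{main} gives \eqref{new}. \qed

\subsection{Proof of Theorem \ref{generic}}
Apply Theorem \ref{comparegeneric} at $\rho^2=\max(a,1/9)$ and at $\rho^2=\max(b,1/9)$. Outside the two exceptional sets, \eqref{new} follows from Theorem \ref{untwisted}, using monotonicity and $\m(1/9)=0$ for an endpoint below $1/9$. Since $\Lambda\ge2\log g$, the exceptional sets have total measure $O(e^{-\Lambda}\log g)\le e^{-\Lambda/2}$. \qed

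\subsection{Proof of Theorem \ref{fail}}
Let $\alpha$ be the form of Theorem \ref{closed}, and let $\Pi$ be the orthogonal projection onto harmonic 1-forms. Set $\omega=4\Pi\alpha$. By Lemma \ref{square} with $T=4t$, the operator $-\Delta_{t\omega}$ has at least $\ell/4000$ eigenvalues in the required region. Also $\m(1/4)=0$, which gives the bound on $R_{t\omega}$.

We have $\|\alpha\|_{L^q}\lesssim\ell^{1/q}$ for $q\ge2$. It remains to bound $\Pi$ on $L^q$, uniformly on $\mathcal T_g$, for $2\le q<\infty$. On 1-forms,
\[
\Pi=e^{-2D^2}-\int_2^\infty(d\delta+\delta d)\,e^{-\tau D^2}\,d\tau,\qquad d\delta\,e^{-\tau D^2}=(de^{\Delta})\,e^{(\tau-2)\Delta}\,(de^{\Delta})^* .
\]
The operators $e^{-2D^2}$, $de^\Delta$ and $(de^\Delta)^*$ come from invariant integrable kernels on the hyperbolic plane. They are therefore bounded on every $L^q(X)$ by a universal constant.

The range of $(de^\Delta)^*$ consists of functions of mean zero. On such functions, interpolation between $L^2$ and $L^\infty$ gives
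\[
\|e^{\tau\Delta}f\|_{L^q}\le2e^{-2\lambda_1\tau/q}\|f\|_{L^q}.
\]
Cheeger's inequality gives $\lambda_1\ge h(X)^2/4\ge1/1600$. The term with $\delta d$ is conjugate to the term with $d\delta$ under the Hodge star. So the integral converges on $L^q$, with norm at most $C_q$. \qed

\end{document}
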